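\documentclass[a4paper]{amsart}
\usepackage{hyperref}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FM}{\mathsf{FM}}
\newcommand{\SFM}{\mathsf{SFM}}
\newcommand{\Gra}{\mathsf{Gra}}
\newcommand{\Graphs}{\mathsf{Graphs}}
\newcommand{\fGraphs}{\mathsf{fGraphs}}
\newcommand{\SGraphs}{\mathsf{SGraphs}}
\newcommand{\fSGraphs}{\mathsf{fSGraphs}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\PA}{\mathit{PA}}

\begin{document}
\title{A Cauchy formula for the Swiss Cheese graph cooperads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Willwacher's theorem that Feynman diagrams provide a real model for the $n$-Swiss Cheese operad. The cohomology is computed by one explicit homotopy, a graphical form of the Cauchy integral formula. The same argument covers all $n\geq 2$ and both colors.
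\end{abstract}
\maketitle

\section{Introduction}
Voronov's Swiss Cheese operad \cite{Vor} records how disks and half-disks can be placed inside a half-disk. Up to homotopy it is the two-colored operad $\SFM_n=(\FM_n,\FM_n^1)$ of compactified configurations of points in $\R^n$ and in the closed upper half-space. Kontsevich \cite{K2} and Lambrechts--Voli\'c \cite{LV} modeled $\FM_n$ by graphs, and Willwacher \cite{W} extended their model to $\SFM_n$.

His construction starts from a dg Hopf cooperad $\fSGraphs_n=(\fGraphs_n,\fGraphs_n^1)$ of graphs with external and internal vertices. Integration over the positions of the internal vertices gives a map $\omega$ to the piecewise semi-algebraic (PA) forms on $\SFM_n$. To obtain a model one has to discard the parts of a graph that are unrelated to its external vertices. Call a graph without external vertices a \emph{vacuum graph}. The purpose of this note is to give a simpler proof of the following result.

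\begin{thm}[Willwacher {\cite[Theorem 2]{W}}]\label{thm:main}
Let $n\geq 2$, and let $\fSGraphs_n^{disc}\subset\fSGraphs_n$ be the ideal generated in each arity by the nonempty vacuum graphs. It is a dg Hopf cooperadic bi-ideal, and $\omega$ vanishes on it. The induced map
\[
\omega\colon \SGraphs_n=\fSGraphs_n/\fSGraphs_n^{disc}\longrightarrow\Omega_{\PA}(\SFM_n)
\]
is a quasi-isomorphism of dg commutative algebras in every arity, and it is compatible with all cocompositions in the sense of \eqref{equ:compat} below.
\end{thm}

The proof in \cite{W} separates the cases $n=2$ and $n\geq3$. For $n=2$ the ideal is defined through a Poincar\'e--Birkhoff--Witt change of basis. In each case the cohomology is found by several spectral sequences. These use arguments from \cite{Wbr} or \cite{Wgrt} to reduce the problem to the theorem of Kontsevich and Lambrechts--Voli\'c.

We replace all of this by one identity. Regard a graph $\Gamma$ as a function of one external vertex $v$, and integrate it against a propagator $g$:
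\[
h\Gamma=\int_w g_{wv}\,\Gamma_w .
\]
In terms of graphs, $v$ becomes an internal vertex $w$, and a new external vertex $v$ is tied to it. As in the proof of the Cauchy formula, one collects boundary terms at $w=v$, at $w=\infty$ and at the other external vertices $j$, and finds
\[
(dh+hd)\Gamma=\pm\Gamma+\alpha_0+\sum_j g_{jv}\,\alpha_j ,
\]
where the $\alpha$'s do not involve $v$. So the classes $1$ and $g_{jv}$ generate the graph cohomology over that in one arity less. By the Leray--Hirsch theorem the same classes form a basis on the topological side, and Theorem \ref{thm:main} follows by induction. The theorem of Kontsevich and Lambrechts--Voli\'c is not used; it is proved again along the way.

The closest earlier argument is that of \cite[Section 8]{LV}. It also removes one external vertex at a time, and in the first color our $h$ undoes the edge contraction used there. The propagator between boundary points is the zigzag of \cite{W}. Passing to a quotient by fixing the values of the vacuum graphs is familiar from \cite{CW,I1}, and a combinatorial Stokes formula appears in a different setting in \cite[Section 4.5]{CIW}. Our contribution is the closed homotopy formula, together with the observation that it works equally for bulk and boundary vertices.

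Sections \ref{sec:notation} and \ref{sec:graphs} recall the objects named in the theorem and verify their standard properties. The proof itself occupies Sections \ref{sec:ideal} and \ref{sec:cohom}.

\section{Notation}\label{sec:notation}
The ground field is $\R$, and differentials have degree $+1$. We need two facts about PA forms. On a compact semi-algebraic set they compute the real cohomology algebra \cite[Theorem 6.1]{HLTV}. Moreover, minimal forms, that is, sums of terms $f_0\,df_1\cdots df_k$ with semi-algebraic $f_i$, can be integrated along the compact fibers of an oriented semi-algebraic bundle \cite[Section 8]{HLTV}. This operation is additive in the fiber, respects base change and fiberwise maps of degree one, and obeys the Stokes and Fubini formulas. It kills forms pulled back from a bundle with fibers of smaller dimension.

\subsection{Configuration spaces}
A \emph{vertex set of color I} is a finite set of points of type I, which move in $\R^n$. A \emph{vertex set of color II} is a finite set of points of types I and II, which move in the interior and on the boundary of $\R^{n-1}\times\R_{\geq0}$, respectively. We put $|x|=n$ for type I and $|x|=n-1$ for type II. The configuration space $\Conf(S)$ of a vertex set $S$ is open in a Euclidean space of dimension $\sum_{x\in S}|x|$, and is oriented by an ordering of $S$.

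We call $S$ \emph{unstable} if it is empty or consists of one point whose type equals the color of $S$. Otherwise $S$ is \emph{stable}, and the scalings and translations of the ambient space act freely on $\Conf(S)$. For stable $S$ let $\FM(S)$ be the Fulton--MacPherson compactification of the quotient. For unstable $S$ let it be a point. Thus $\FM(S)$ is $\FM_n(r)$ or $\FM_n^1(r,s)$, according to the color. In all cases $\Conf(S)\to\FM(S)$ is a homotopy equivalence, compatible with forgetting points.

A \emph{cluster} $T\subset S$ is a subset with a color of its own. Color I is allowed if all points of $T$ have type I, and color II is allowed if $S$ has color II. The quotient $S/T=(S\setminus T)\sqcup\{*\}$ has the color of $S$, and the type of $*$ is the color of $T$. The operadic compositions are the maps $\circ_T\colon\FM(S/T)\times\FM(T)\to\FM(S)$ for nonempty $T$.

The definition of $\omega$ rests on the following standard geometry, for stable $S$. See \cite[Section 5]{LV} for color I, and \cite[Section 5]{K1}, \cite{Vor,CILW} for color II; compare also \cite[Appendix B]{I2}.
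\begin{enumerate}
\item[(F1)] $\FM(S)$ is a compact oriented semi-algebraic manifold. Its faces are the images of the $\circ_T$ with $T$ and $S/T$ stable.
\item[(F2)] The forgetful map $\FM(S\sqcup I)\to\FM(S)$ is an oriented semi-algebraic bundle. Its fiberwise boundary consists of the faces whose cluster $T$ satisfies one of these conditions:
\begin{enumerate}
\item[(a)] $T\cap S$ is unstable in the color of $T$;
\item[(b)] $T$ contains $S$ and has the color of $S$.
\end{enumerate}
\item[(F3)] Let $T\subset S$ and $S/T$ be stable. Over the face $T$, this bundle is the union of the products of $\FM(S/T\sqcup(I\setminus J))\to\FM(S/T)$ and $\FM(T\sqcup J)\to\FM(T)$, with overlaps of smaller fiber dimension. Here $J\subset I$ runs over the subsets such that $T\sqcup J$ is a cluster of the color of $T$.
\end{enumerate}

\section{The graphical cooperads}\label{sec:graphs}
\subsection{Graphs and weights}
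Let $\Gra(S)$ be the graded commutative algebra generated over $H^0(\FM(S))$ by edges $e_{ij}$ of degree $n-1$, where $i\neq j$ and $i$ has type I. In color I we impose $e_{ji}=(-1)^ne_{ij}$. The ring $H^0(\FM(S))$ is $\R$, except for $n=2$ in color II, where it consists of the functions of the linear order of the type II points. So $\Gra(S)$ is spanned by graphs on $S$ without tadpoles, with ordered type II vertices if $n=2$. For $Y\subset S$ we view $\Gra(Y)$ as a subalgebra of $\Gra(S)$.

The cocomposition $\Delta_T\colon\Gra(S)\to\Gra(S/T)\otimes\Gra(T)$ is the algebra map given by $\circ_T^*$ on $H^0$ and by
\[
\Delta_Te_{ij}=\begin{cases}
1\otimes e_{ij}&\text{if } i,j\in T,\\
0&\text{if $T$ has color II, $i\in T$ and $j\notin T$},\\
e_{[i][j]}\otimes1&\text{otherwise}.
\end{cases}
\]
In the second case we say that the edge \emph{leaves} $T$. We write $\Delta_Ta=a'\otimes a''$, suppressing a sum. For $a\in\Gra(Y)$ we have $\Delta_Ta=\Delta_{T\cap Y}a$, and this is $a\otimes 1$ if $T\cap Y$ is unstable.

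To $e_{ij}$ we assign the pullback of the normalized round volume form of $S^{n-1}$ under the initial direction of the geodesic from $i$ to $j$. The metric is Euclidean in color I and hyperbolic in color II. Every $a\in\Gra(S)$ thus defines a closed minimal form on $\FM(S)$, again denoted by $a$. Inclusions correspond to forgetful maps, and $\Delta_T$ corresponds to $\circ_T^*$. In particular, an edge leaving $T$ points straight up on that face, so its form vanishes. The \emph{weight} of $a$ is
\[
c_S(a)=\int_{\FM(S)}a\quad\text{for stable }S,\qquad c_S(a)=0\quad\text{for unstable }S.
\]

\begin{lemma}\label{lem:scale}
Let $T=T_1\cup T_2$, where $T_1\cap T_2$ is unstable and neither $T_i$ contains the other. Then $c_T(a_1a_2)=0$ for all $a_i\in\Gra(T_i)$.
\end{lemma}
\begin{proof}
The integrand is pulled back from $\FM(T_1)\times\FM(T_2)$. This space has smaller dimension than $\FM(T)$, since it forgets the relative scale or position of the two parts. The only exception occurs when $n=2$ and the $T_i$ are single points of type II. Then $\FM(T)$ consists of two oppositely oriented points, and the integrand is constant.
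\end{proof}

\subsection{Internal vertices}
Let $\fGraphs(S)$ be spanned by the formal integrals
\[
\int_Ia=\int_{x_1}\cdots\int_{x_k}a,\qquad I=\{x_1,\dots,x_k\},\quad a\in\Gra(S\sqcup I).
\]
They are linear in $a$, the symbol $\int_x$ has degree $-|x|$ and obeys the Koszul rule, and the \emph{internal} vertices $I$ may be renamed. The vertices in $S$ are \emph{external}. For nonempty $S$ these are the components of $\fSGraphs_n$. The product and the cocompositions are
\[
\int_Ia\cdot\int_Jb=\pm\int_{I\sqcup J}ab,\qquad
\Delta_T\int_Ia=\sum_{J}\pm\int_{I\setminus J}a'\otimes\int_Ja'',
\]
with Koszul signs, with $J$ as in (F3), and with $a'\otimes a''=\Delta_{T\sqcup J}a$. For $n=2$ the product shuffles the internal type II vertices. We again have inclusions $\fGraphs(Y)\subset\fGraphs(S)$ for $Y\subset S$.

Put $X=S\sqcup I$. The differential is a sum over the clusters $T\subset X$ satisfying (a) or (b):
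\begin{equation}\label{equ:d}
d\int_Ia=\sum_{\text{(a)}}\pm\,c_T(a'')\int_{(X/T)\setminus S}a'\;+\;\sum_{\text{(b)}}\pm\,c_{X/T}(a')\int_{I\cap T}a'',\qquad a'\otimes a''=\Delta_Ta.
\end{equation}
In the first sum, $*$ is identified with the external vertex in $T$ if there is one, and is internal otherwise.

The signs are fixed as follows. Hold the external points fixed, and let $W$ be the space of positions of the internal ones, oriented as for an iterated integral. Each term of \eqref{equ:d} belongs to an end of $W$: in (a) the cluster shrinks, and in (b) the points outside $T$ escape to infinity. The term carries the sign of that end in Stokes' formula $d\int_Wa=-(-1)^{\dim W}\int_{\partial W}a$. As all orientations are product orientations, a further integration $\int_x$ affects these signs by the Koszul rule only.

\begin{rem}
Kontsevich's vanishing lemma says that $c_T=0$ if $T$ has color I and at least three points; see \cite[Lemma 6.6]{K1} and \cite[Section 9]{LV}. Hence the weights of color I only detect single edges, and \eqref{equ:d} is the twisted differential of \cite[Section 3]{W}. We need the vanishing lemma only for this comparison.
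\end{rem}

For stable $S$, the map $\omega\colon\fGraphs(S)\to\Omega_{\PA}(\FM(S))$ evaluates $\int_Ia$ as a fiber integral along $\FM(S\sqcup I)\to\FM(S)$. For unstable $S$ it sends $1$ to $1$ and kills all graphs with an internal vertex.

\begin{prop}\label{prop:standard}
The spaces $\fGraphs(S)$ form a dg Hopf cooperad, and the inclusions are maps of dg algebras. The maps $\omega$ are maps of dg algebras and take inclusions to pullbacks along forgetful maps. For every nonempty cluster $T\subset S$,
\begin{equation}\label{equ:compat}
\circ_T^*\,\omega(\Gamma)=(\omega\times\omega)(\Delta_T\Gamma)\qquad\text{in }\Omega_{\PA}(\FM(S/T)\times\FM(T)).
\end{equation}
\end{prop}
The three possible pairs of colors of $S$ and $T$ give the three compatibility diagrams of \cite{W}.

\begin{proof}
The $\Delta_T$ are coassociative algebra maps because this holds for $\Gra$. By (F1) and Stokes' theorem the weights satisfy the Maurer--Cartan equation
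\begin{equation}\label{equ:mc}
\sum_{U\subset T}\pm\,c_{T/U}(a')\,c_U(a'')=0,\qquad a'\otimes a''=\Delta_Ua,
\end{equation}
so we are in the setting of cooperadic twisting \cite{DW}, \cite[Appendix A]{I2}. Explicitly, a term of $d^2$ cuts a graph into three pieces and replaces two of them by their weights. If one of these two is inserted at a vertex of the other, the term is part of a sum \eqref{equ:mc}. Otherwise they can be cut off in either order, with opposite signs. Hence $d^2=0$. In $(d\otimes1+1\otimes d)\Delta_T$, the terms (a) of the first factor whose cluster contains $*$ cancel the terms (b) of the second factor, since the same piece is once shrinking and once expanding. The remaining terms make up $\Delta_Td$.

Now apply \eqref{equ:d} to a product $\int_{I_1}a_1\cdot\int_{I_2}a_2$. By Lemma \ref{lem:scale}, a weight vanishes if it involves vertices of both $I_1$ and $I_2$. In (a) the two parts meet in $T\cap S$, and in (b) they meet in $*$. The other terms give the Leibniz rule. The same lemma kills the terms (a) whose cluster contains an external vertex on which the graph does not depend. So the inclusions commute with $d$.

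For stable vertex sets, $\omega$ commutes with $d$ by (F2) and Stokes' formula. It respects products and inclusions by Fubini's formula and base change, since the comparison maps between the compactified fibers have degree one. It satisfies \eqref{equ:compat} by (F3).

It remains to treat unstable sets. If $T$ or $S/T$ is unstable, \eqref{equ:compat} is the counit identity. If $S$ is unstable, we must check that $d\int_Ia$ contains no multiple of $1$. For $S=\emptyset$ such a term has weight zero by Lemma \ref{lem:scale}. For a single point $S$ there are two such terms, $T=X$ in (a) and $T=S$ in (b). They are the two ends of $\R_{>0}\times\FM(X)$ and cancel. Finally, let $Y\subset S$ with $Y$ unstable and $S$ stable, and let $a\in\Gra(Y\sqcup I)$ with $I\neq\emptyset$. Then $\dim\FM(Y\sqcup I)<\sum_{x\in I}|x|$, so the fiber integral of $a$ over $\FM(S)$ vanishes, as required.
\end{proof}

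\section{The bi-ideal $\fSGraphs_n^{disc}$}\label{sec:ideal}
\begin{defi}
In either color, let $V\subset\fGraphs(\emptyset)$ be the span of the nonempty vacuum graphs. We set
\[
\fGraphs^{disc}(S)=V\cdot\fGraphs(S),\qquad\Graphs(S)=\fGraphs(S)/\fGraphs^{disc}(S).
\]
\end{defi}
These are the components of $\fSGraphs_n^{disc}$ and $\SGraphs_n$. Note that $\Graphs(\emptyset)=\R$.

\begin{prop}\label{prop:ideal}
The ideals $\fGraphs^{disc}(S)$ form a dg Hopf cooperadic bi-ideal on which $\omega$ vanishes.
\end{prop}
\begin{proof}
Since $d$ is a derivation and $\omega$ and $\Delta_T$ are multiplicative, it suffices to consider a generator $\gamma=\int_Ia\in V$. The space $V$ is the kernel of the chain map $\omega\colon\fGraphs(\emptyset)\to\R$. Hence $d\gamma\in V$, and $\omega(\gamma)=0$ in every arity by compatibility with inclusions. In particular the counits kill $\gamma$. In $\Delta_T\gamma$, the summand $J=\emptyset$ is $\gamma\otimes1$. In every other summand $a''\in\Gra(J)$, so the second factor is a nonempty vacuum graph.
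\end{proof}

The rest of this section is not needed for Theorem \ref{thm:main}. It compares the ideal with that of \cite{W} and proves the freeness noted there.

\begin{rem}
In color I, and for $n\geq3$, our ideal is visibly spanned by the graphs having a component without external vertices. For $n=2$, the ideal of \cite[Section 4]{W} is spanned by the Lie decorated graphs having such a component. Products of Lie expressions are expanded there as shuffles, so that component splits off as a factor in $V$. Conversely, multiplication by a nonempty Lie decorated vacuum graph creates such a component. The two definitions therefore agree.
\end{rem}

\begin{prop}
The graded commutative algebra $\Graphs(S)$ is free, except for $n=2$ in color II. In that case it is a product of free algebras, one for each order of the external type II vertices.
\end{prop}
\begin{proof}
Outside the exceptional case, cutting at the external vertices factors a graph uniquely into connected pieces. So $\fGraphs(S)$ is free on these pieces, and the ideal is generated by those that touch no external vertex.

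In the exceptional case, fix the order of the $s$ external type II vertices. The internal ones then form words in the gaps $0,\dots,s$. In characteristic zero the shuffle algebra is freely generated by the Lie polynomials \cite[Theorems 3.1 and 6.1]{Reu}. So the functions of the order are freely generated by Lie polynomials placed in the gaps. A Lie polynomial can also be read as a function of the relative order of its letters, in whichever gaps they lie. Modulo products, this function is the sum of the copies of the polynomial in all gaps. We may therefore use these functions in place of the generators in gap $0$. Now count the letters of each generator as connected to one another. Again the algebra is free on the connected pieces. The ideal is generated by the pieces that touch no external vertex and contain no generator placed in a gap.
\end{proof}

\section{The cohomology of $\SGraphs_n$}\label{sec:cohom}
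For distinct external vertices $i,j$ of the same type, define the \emph{propagator}
\[
g_{ij}=\begin{cases}e_{ij}&\text{for type I},\\[2pt] \int_ue_{ui}\,e_{uj}&\text{for type II},\end{cases}
\]
where $u$ is an internal vertex of type I. Its degree is $|i|-1$.

\begin{lemma}\label{lem:g}
We have $dg_{ij}=0$. Give $\{i,j\}$ the color equal to the type of $i$, so that $\FM(\{i,j\})=S^{|i|-1}$. Then the integral of $\omega(g_{ij})$ over this sphere, which is the weight of the underlying graph, is $\pm1$.
\end{lemma}
\begin{proof}
For type I both claims are immediate. For type II, a stable cluster in (a) has color II, contains $u$ and misses $i$ or $j$, so an edge leaves it. The only candidate in (b) is $T=\{i,j\}$. Its weight is the integral of a form of degree $2(n-1)$ over a space of dimension $n-1$, which is zero. To compute the integral, use the symmetry group to fix $u$. The directions from $u$ identify the boundary $\R^{n-1}$ with $S^{n-1}$ minus a point. So the integrations over $i$ and over $j$ each give $\pm1$.
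\end{proof}

Let $S=S_0\sqcup\{v\}$, and let $P\subset S_0$ be the set of vertices of the same type as $v$. Take a new vertex $w$ of this type. For $\Gamma\in\fGraphs(S)$ let $\Gamma_w\in\fGraphs(S_0\sqcup\{w\})$ be obtained by renaming $v$ to $w$, and put
\[
h\Gamma=\int_wg_{wv}\,\Gamma_w\in\fGraphs(S).
\]
Here the product is taken in $\fGraphs(S\sqcup\{w\})$, and $\int_w$ makes $w$ internal. The map $h$ has degree $-1$. Up to sign it commutes with multiplication by vacuum graphs, so it descends to $\Graphs(S)$.

\begin{prop}[Cauchy formula]\label{prop:cauchy}
For every $\Gamma\in\fGraphs(S)$ there are $\alpha_0,\alpha_j\in\fGraphs(S_0)$ such that
\[
dh\Gamma+hd\Gamma=\pm\Gamma+\alpha_0+\sum_{j\in P}g_{jv}\,\alpha_j.
\]
The sign does not depend on $\Gamma$.
\end{prop}
\begin{proof}
Expand $dh\Gamma$ by \eqref{equ:d}. The terms that would also be present if $w$ were external add up to
\[
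(-1)^{|w|}\int_wd(g_{wv}\Gamma_w)=-\int_wg_{wv}\,d\Gamma_w=-hd\Gamma,
\]
by the Leibniz rule and Lemma \ref{lem:g}. The other terms are those of the following clusters:
\begin{enumerate}
\item[(a$'$)] $w\in T$, and $T\cap S$ is unstable, but $(T\cap S)\sqcup\{w\}$ is stable;
\item[(b$'$)] $w\notin T$, and $T$ contains $S$ and has the color of $S$.
\end{enumerate}
Let $K$ be the set of vertices of $g_{wv}$, that is, $\{w,v\}$ or $\{w,u,v\}$. Statements about $u$ below are to be ignored for type I. Note that $g_{wv}$ and $\Gamma_w$ share only the vertex $w$.

Consider (a$'$). If $w$ has type I and $T$ has color II, then $v\notin T$, so the edge $e_{wv}$ leaves $T$ and the term vanishes. We may thus assume that the color of $T$ is the type of $w$. Then $T\cap S$ is a single vertex of that type. Together with (b$'$), this leaves three cases.

\emph{The vertex $w$ meets $v$: $T\cap S=\{v\}$.} If $u\notin T$, then $a''$ does not depend on $v$, and its weight is zero by Lemma \ref{lem:scale}. So $K\subset T$. The same lemma, applied to $K$ and $(T\setminus K)\cup\{w\}$, forces $T=K$. This cluster has weight $\pm1$ by Lemma \ref{lem:g}, and contracting it renames $w$ to $v$. It involves no internal vertex of $\Gamma$, so its sign is the same as for $\Gamma=1$. The contribution is $\pm\Gamma$.

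\emph{The vertex $w$ meets $j\in P$: $T\cap S=\{j\}$.} We may assume $u\notin T$, since otherwise $e_{uv}$ leaves $T$. The contraction then turns $g_{wv}$ into $g_{jv}$, and the other factor does not depend on $v$. The term lies in $g_{jv}\cdot\fGraphs(S_0)$.

\emph{The vertex $w$ escapes to infinity: case (b$'$).} We may assume $u\notin T$, since otherwise $e_{uw}$ leaves $T$. All edges of $g_{wv}$ then go into the weight, and the surviving graph does not depend on $v$. The term lies in $\fGraphs(S_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:standard} and \ref{prop:ideal}, it only remains to show that $\omega\colon H(\Graphs(S))\to H(\FM(S))$ is bijective. We use induction on the size of $S$. For $S=\emptyset$ both sides are $\R$. For $S=S_0\sqcup\{v\}$ consider
\[
\Phi\colon\Graphs(S_0)\oplus\bigoplus_{j\in P}\Graphs(S_0)\longrightarrow\Graphs(S),\qquad(\alpha_0,(\alpha_j))\mapsto\alpha_0+\sum_{j\in P}g_{jv}\,\alpha_j.
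\]
After shifting the summands indexed by $P$, this is a chain map by Lemma \ref{lem:g}.

The map $\Phi$ is injective. To recover $\alpha_0$, keep the graphs in which $v$ is isolated, and erase $v$. To recover $\alpha_j$, keep those in which $v$ is attached only by one copy of $g_{jv}$, and erase $v$ and that copy. If $n=2$ and $v$ has type II, keep in addition only the orders in which $v$ comes first. These operations commute up to sign with multiplication by vacuum graphs, so they are defined on $\Graphs(S)$.

By Proposition \ref{prop:cauchy}, every cocycle in $\Graphs(S)$ is cohomologous to some $\Phi(\alpha)$. By injectivity, $\alpha$ is a cocycle. Hence the first arrow in
\begin{equation}\label{equ:composite}
H(\Graphs(S_0))^{\oplus(1+\#P)}\xrightarrow{\ \Phi\ }H(\Graphs(S))\xrightarrow{\ \omega\ }H(\FM(S))
\end{equation}
is surjective.

On the other hand, $\Conf(S)\to\Conf(S_0)$ is a fiber bundle \cite{FN}, whose fiber is homeomorphic to $\R^{|v|}$ with the points $P$ removed. On the fiber, the class $\omega(g_{jv})$ extends across all punctures other than $j$. By Lemma \ref{lem:g} it has integral $\pm1$ over a small sphere around $j$. (For $|v|=1$ this says that it is a step function with a unit jump at $j$.) So $1$ and the $\omega(g_{jv})$ restrict to a basis of the cohomology of each fiber. By the Leray--Hirsch theorem they form a basis of $H(\FM(S))$ as a module over $H(\FM(S_0))$.

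By the induction hypothesis, the composite \eqref{equ:composite} is therefore bijective. Its first arrow is surjective, so both arrows are bijective.
\end{proof}

\begin{rem}
The argument never has to sort the terms of the differential by size. For example, a single internal type I vertex is a color II cluster of weight $\pm1$. Thus $d$ has a piece that turns an internal type I vertex without outgoing edges into a type II vertex. This piece preserves the number of internal vertices, so a filtration by that number, as in \cite[Section 5]{W} for $n\geq3$, has to take it into account. In Proposition \ref{prop:cauchy} it needs no separate treatment.
\end{rem}

\begin{thebibliography}{99}

\bibitem{CILW}
Ricardo Campos, Najib Idrissi, Pascal Lambrechts, and Thomas Willwacher.
\newblock Configuration spaces of manifolds with boundary.
\newblock arXiv:1802.00716.

\bibitem{CIW}
Ricardo Campos, Najib Idrissi, and Thomas Willwacher.
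\newblock Configuration spaces of surfaces.
\newblock arXiv:1911.12281.

\bibitem{CW}
Ricardo Campos and Thomas Willwacher.
\newblock A model for configuration spaces of points.
\newblock arXiv:1604.02043.

\bibitem{DW}
Vasily Dolgushev and Thomas Willwacher.
\newblock Operadic twisting -- with an application to Deligne's conjecture.
\newblock {\em J. Pure Appl. Algebra}, 219(5):1349--1428, 2015.

\bibitem{FN}
Edward Fadell and Lee Neuwirth.
\newblock Configuration spaces.
\newblock {\em Math. Scand.}, 10:111--118, 1962.

\bibitem{HLTV}
Robert Hardt, Pascal Lambrechts, Victor Turchin, and Ismar Voli\'c.
\newblock Real homotopy theory of semi-algebraic sets.
\newblock {\em Algebr. Geom. Topol.}, 11(5):2477--2545, 2011.

\bibitem{I1}
Najib Idrissi.
\newblock The Lambrechts--Stanley model of configuration spaces.
\newblock {\em Invent. Math.}, 216:1--68, 2019.

\bibitem{I2}
Najib Idrissi.
\newblock Formality of a higher-codimensional Swiss-Cheese operad.
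\newblock {\em Algebr. Geom. Topol.}, 22, 2022. arXiv:1809.07667.

\bibitem{K2}
Maxim Kontsevich.
\newblock Operads and motives in deformation quantization.
\newblock {\em Lett. Math. Phys.}, 48:35--72, 1999.

\bibitem{K1}
Maxim Kontsevich.
\newblock Deformation quantization of Poisson manifolds.
\newblock {\em Lett. Math. Phys.}, 66(3):157--216, 2003.

\bibitem{LV}
Pascal Lambrechts and Ismar Voli\'c.
\newblock Formality of the little $N$-disks operad.
\newblock {\em Mem. Amer. Math. Soc.}, 230(1079), 2014.

\bibitem{Reu}
Christophe Reutenauer.
\newblock {\em Free Lie Algebras}.
\newblock Oxford University Press, 1993.

\bibitem{Vor}
Alexander~A. Voronov.
\newblock The Swiss-cheese operad.
\newblock {\em Contemp. Math.}, 239:365--373, 1999.

\bibitem{Wgrt}
Thomas Willwacher.
\newblock M.~Kontsevich's graph complex and the Grothendieck--Teichm\"uller Lie algebra.
\newblock {\em Invent. Math.}, 200(3):671--760, 2015.

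\bibitem{W}
Thomas Willwacher.
\newblock Models for the $n$-Swiss Cheese operads, 2015.
\newblock arXiv:1506.07021.

\bibitem{Wbr}
Thomas Willwacher.
\newblock The homotopy braces formality morphism.
\newblock {\em Duke Math. J.}, 165, 2016. arXiv:1109.3520.

\end{thebibliography}
\end{document}
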